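# Doubly exponential stickiness near simple and double unstable periodic orbits in 3D Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate how long orbits remain near unstable periodic orbits of an analytic 3D autonomous Hamiltonian system close to a change of stability. We treat a single transition $S\to U$, and the narrow sequence $S\to U\to S$ that produces the families x1v1 and x1v2 of barred galaxies. Let $\varepsilon$ be the order of the characteristic exponent. Suppose that the radial frequency is Diophantine, the radial twist is nonzero, and one normal form coefficient $b$ is positive. We prove that every orbit starting near the simple unstable orbit stays near the region enclosed by the separatrices for a time $\exp\exp(c\varepsilon^{-\alpha})$. The sign of $b$ is essential: for the sequence $S\to U\to S$ with $b<0$ we construct analytic systems in which orbits leave x1v2 within a time $\exp(C/\varepsilon)$. We also prove doubly exponential confinement near a class of double unstable orbits, with no Diophantine condition. Both signs of $b$ occur in standard galactic potentials.

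## 1. Introduction

Our purpose is to determine how long chaotic orbits can stick near an unstable periodic orbit (p.o.) of a 3D autonomous Hamiltonian system. Katsanikas, Patsis & Contopoulos (2013, hereafter KPC) investigated this numerically in a rotating galactic potential. Near the birth of the simple unstable family x1v2, their orbits follow a $\Theta$-shaped system of asymptotic curves for thousands of intersections. They also found stickiness near some double unstable orbits, while the fastest diffusion occurred near double unstable orbits with very unequal eigenvalues. Related structures were found by Patsis & Katsanikas (2014), Katsanikas & Patsis (2022) and Moges et al. (2024). These studies follow selected orbits for finite times.

The rigorous bounds available near such transitions come from averaging, and are singly exponential in the small parameter (Neishtadt 1984; for maps see Gelfreich & Vieiro 2024, 2026). Doubly exponential bounds are known near invariant tori (Morbidelli & Giorgilli 1995; Bounemoura, Fayad & Niederman 2016) and near non-resonant elliptic equilibria (Bounemoura, Fayad & Niederman 2015). Those results do not apply here. A simple unstable p.o. is the end of a family of hyperbolic tori, along which the diffusion of Arnold (1964) can act in singly exponential time.

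Our starting point is that this family of tori may terminate a short distance from the p.o. Whether it does depends on the sign of one coefficient $b$. If it terminates, it is enclosed by a shell of regular tori, and we show that crossing the shell takes a doubly exponential time. We prove three results.

- **Simple instability** (Theorem 1). For $b>0$, all orbits near the p.o. are confined for a doubly exponential time.
- **Double instability** (Theorem 2). The same holds near a class of double unstable p.o. with very unequal exponents.
- **Diffusion** (Theorem 3). For $b<0$, escape from x1v2 in singly exponential time does occur.

To our knowledge, Theorems 1 and 2 are the first doubly exponential estimates near unstable periodic orbits. The idea of applying the theory of Nekhoroshev (1977) after an exponentially accurate normal form is due to Morbidelli and Giorgilli. What we add is the enclosing shell, the sign criterion, and a proof that the shell is automatically steep. No numerical computation is used.

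### 1.1. Stability of periodic orbits

The Poincaré map of a p.o. has four multipliers. The orbit is stable ($S$) if all lie on the unit circle. It is simple unstable ($U$) if one pair is on the circle and the other is real and off it. It is double unstable ($DU$) if both pairs are real and off the circle. The names x1, x1v1 and x1v2 are those of Skokos, Patsis & Athanassoula (2002). Below, $c$ and $C$ denote positive constants independent of $\varepsilon$, which may change from line to line.

Section 2 introduces the Hamiltonian and section 3 its phase portraits. Sections 4 and 5 deal with simple and double instability. Section 6 constructs the diffusing orbits, and section 7 lists the conclusions.

## 2. The Hamiltonian System

Fix the Jacobi constant and use the phase $t$ along a p.o. as time. Nearby motion is then governed by an analytic Hamiltonian with two degrees of freedom, $2\pi$-periodic in $t$. Its period map is the Poincaré map, and $t$ is comparable to physical time. We study

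$$H=\omega X+\varepsilon\beta\,(K+R),\qquad K=dX+\tfrac12aX^2+W(u;Q,P),\qquad u=\delta+bX. \tag{1}$$

Here $X=\frac12(\xi_1^2+\xi_2^2)$, and the Poisson brackets are $\{\xi_1,\xi_2\}=1$ and $\{Q,P\}=1/\beta$. With $j=\frac12(Q^2+P^2)$, there are two models:

$$\begin{aligned}
&\text{A (narrow gap):}&&\beta=1,&&W=uj+\tfrac12j^2+\tfrac12(Q^2-P^2),\\
&\text{B (single transition):}&&\beta=\varepsilon,&&W=\tfrac12P^2+\tfrac12uQ^2+\tfrac14Q^4 .
\end{aligned}$$

The term $R(\xi,Q,P,t)$ is an arbitrary real-analytic function, $2\pi$-periodic in $t$. We fix $s_0>0$ and write $\|R\|_M$ for its supremum on the complex domain $|\xi_i|,|Q|,|P|<M$, $|\operatorname{Im}t|<s_0$. We call $\omega$ Diophantine if $|k_1\omega+k_2|\ge\gamma|k|^{-\tau}$ for all $k\in\mathbb Z^2\setminus\{0\}$.

These models arise as follows for a planar p.o. in a potential symmetric about the equatorial plane. Let $I$ be the radial action, $(q,p)$ the vertical pair, and $J=\frac12(q^2+p^2)$. Suppose that the radial frequency $\hat\omega$ has no resonance of order at most four. Apply Floquet reduction and Birkhoff normalization, doubling the period if the vertical multipliers are near $-1$.

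At a narrow interval of vertical instability the result is

$$\hat\omega I+\hat\delta J+\tfrac12\eta(q^2-p^2)+\tfrac12\left(A_{11}I^2+2A_{12}IJ+A_{22}J^2\right)+\dots \tag{2}$$

The dots stand for terms of degree at least five, and for quartic terms depending on the vertical phase. The latter vanish in the axisymmetric limit. Assume $A_{22}\neq0$ and $\eta\ne0$. Reversing $t$ and rotating $(q,p)$ if necessary, we may take both positive. The scaling $(I,J)=\eta(X,j)/A_{22}$ gives model A with $\varepsilon=\eta$ and $\delta=\hat\delta/\eta$. This is the vertical resonance model used by Quillen (2002) and Quillen et al. (2014), with the coupling to the radial action retained.

At a supercritical pitchfork, $A_{22}>0$, the result is

$$\hat\omega I+\tfrac12p^2-\tfrac12\eta q^2+\tfrac14A_{22}q^4+\tfrac12A_{12}Iq^2+\tfrac12A_{11}I^2+\dots \tag{3}$$

Put $\varepsilon=\sqrt\eta$, $(q,p)=(\varepsilon Q,\varepsilon^2P)/\sqrt{A_{22}}$ and $I=\varepsilon^2X/A_{22}$. This gives model B with $\delta=-1$.

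In both cases

$$a=A_{11}/A_{22},\qquad b=A_{12}/A_{22},\qquad \hat\omega=\omega+\varepsilon\beta d .$$

For each fixed $M$, the norm $\|R\|_M$ tends to zero with $\eta$ and, in model A, with the phase-dependent quartic coefficients.

## 3. Stability Diagram

For $R=0$ the action $X$ is constant, and $(Q,P)$ moves on a level curve of $W(u;\cdot)$. Model A has three portraits.

| Range | Origin (x1) | Other equilibria | Separatrix |
|---|---|---|---|
| $u>1$ | center | none | none |
| $-1<u<1$ | saddle | two centers (x1v1) | figure eight |
| $u<-1$ | center | two centers (x1v1), two saddles (x1v2) | two circles |

The last entry follows from the identity

$$W+\tfrac12(1+u)^2=\tfrac12(j+u+1)^2-P^2 . \tag{4}$$

The circles are $Q^2+(P\mp\sqrt2)^2=-2u$, and together they form the $\Theta$ shape described by KPC. In model B the origin is a center for $u>0$, and a saddle with a figure eight for $u<0$.

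A saddle at $X=0$ is a $U$ periodic orbit, with real multipliers $e^{\pm2\pi\varepsilon\lambda}$ for some $\lambda>0$. Saddles at $X>0$ are hyperbolic tori. Put $u_*=1$ in model A and $u_*=0$ in model B. Saddles exist only for $\delta+bX<u_*$, so the family of hyperbolic tori terminates when $b>0$ and is unbounded when $b<0$.

Let $e_*(u)=-\frac12(1+u)^2$ for $u\le-1$ in model A, and $e_*(u)=0$ in all other cases. We call a point *outer* if $u>u_*$, or if $u\le u_*$ and $(Q,P)$ lies in the unbounded component of $\{W>e_*(u)\}$. The remaining points form the closed set $\mathcal K$, which consists of the separatrices and everything they enclose. Define

$$G=W-e_*(u)+\max(u-u_*,0)\ \text{ at outer points},\qquad G=0\ \text{ on }\mathcal K .$$

The function $G$ is continuous and vanishes exactly on $\mathcal K$. For $b>0$ its sublevel sets are compact.

Let $2\pi S(u,e)$ be the area inside the outer curve $W=e$. Put $T=\partial_eS$, and let $e=\mathcal E(u,Y)$ be the inverse of $Y=S(u,e)$. Write $\langle\cdot\rangle$ for the mean over $\psi\in[0,2\pi]$. Solving $W=e$ for $j$ in model A gives

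$$S=-u+F,\qquad F=\langle\sqrt D\rangle,\qquad D=(u+\cos\psi)^2+2e . \tag{5}$$

In model B put $\varrho=\sqrt{u^2+4e}$. The substitution $Q=\sqrt{\varrho-u}\,\sin\psi$ gives

$$T=\left\langle\left(\varrho\sin^2\psi+\tfrac12(\varrho+u)\cos^2\psi\right)^{-1/2}\right\rangle,\qquad \varrho^{-1/2}\le T\le C\varrho^{-1/2}\log\frac{\varrho^2}{e}. \tag{6}$$

The bounds follow from $e/\varrho\le\frac12(\varrho+u)\le\varrho$. In both models $\partial_eT<0$.

We also use the classical expansion of the action at a separatrix with non-degenerate saddles:

$$S=\varphi_1(u,h)\,h\log(1/h)+\varphi_2(u,h),\qquad h=e-e_*(u)>0, \tag{7}$$

where $\varphi_1,\varphi_2$ are analytic at $h=0$ and $\varphi_1>0$.

In the outer region,

$$K=\mathcal N_0(X,Y):=dX+\tfrac12aX^2+\mathcal E(\delta+bX,Y).$$

This function is analytic up to and including the edge $Y=0$, $u>u_*$. We allow all real $X$ when studying it.

## 4. Simple Instability

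**Theorem 1.** *Consider model A or B with $\omega$ Diophantine, $b>0$ and $a\neq0$. Put $\alpha=1/(\tau+5)$. For all $L,\zeta>0$ there are $M,\sigma,c>0$ with the following property. If $\varepsilon\le\sigma$ and $\|R\|_M\le\sigma$, then every orbit of (1) with $G(t_0)\le L$ satisfies*

$$|G(t)-G(t_0)|\le\zeta\qquad\text{for}\qquad |t-t_0|\le\exp\exp\left(c\,\varepsilon^{-\alpha}\right). \tag{8}$$

The constants depend on $\omega$ only through $\gamma$ and $\tau$. They are locally uniform in $a,b,d,\delta$, since small changes of these can be absorbed in $R$.

The $U$ orbits lie in $\mathcal K$ when $R=0$, and they persist nearby when $\sigma$ is small (section 4.4). Hence every orbit starting near them, including those on their unstable manifolds, stays in a prescribed thin neighborhood of the compact set $\mathcal K$ for the time (8). This covers x1 inside the gap, x1v2 beyond it, and the parent orbit after a single transition.

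### 4.1. The frequencies outside the separatrices

The following lemma is a steepness property. The link between steepness and analytic non-degeneracy on lines is due to Niederman (2006).

**Lemma 1.** *Let $ab\neq0$. In the outer region,*

1. *$\mathcal N_0$ is not affine on any segment;*
2. *$\nabla\mathcal N_0$ is not constant on any compact connected set with more than one point.*

*Proof of 1.* On a segment with $X$ constant, $\partial_Y\mathcal N_0=1/T$ is strictly monotone. On any other segment $Y=Y_0+su$. If $\mathcal N_0$ is affine there, then $\mathcal E=\Pi(u)$ is a quadratic polynomial with leading coefficient $\Pi_2=-a/(2b^2)\ne0$, and

$$S(u,\Pi(u))=Y_0+su . \tag{9}$$

*Model A.* The function $F$ is even in $u$ and analytic on the set where $D>0$ for all $\psi$, namely $2e>-\operatorname{dist}(u,[-1,1])^2$. So $F(u,\Pi(u))$ is affine on a maximal interval $\mathcal I$ over which the parabola lies in this set.

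Suppose $\mathcal I=\mathbb R$. A positive affine function on $\mathbb R$ is constant, so the coefficient $1+2\Pi_2$ of $u^2$ in $D$ must vanish. Then $D$ is affine in $u$, with nonzero slope for some $\psi$. This contradicts $D>0$. Hence $\mathcal I$ has a finite endpoint $u_0$, and there are three cases.

- $u_0\ne\pm1$. By evenness we may assume $u_0<1$. The function $h(u)=\Pi(u)-e_*(u)$ is analytic at $u_0$, vanishes there, and is positive on $\mathcal I$. By (7) and (9), $\log h(u)$ would be meromorphic at $u_0$, which is impossible.
- $u_0=\pm1$ is a simple zero of $\Pi$. Then $\Pi>0$ on $\mathcal I$ near $u_0$. In
$$\frac{dF}{du}=\left\langle (u+\cos\psi)D^{-1/2}\right\rangle+\Pi'\left\langle D^{-1/2}\right\rangle$$
the first term is bounded by 1 and the second is unbounded. So $F$ is not affine.
- $u_0=\pm1$ is a double zero of $\Pi$. Direct differentiation gives
$$\frac{d^2F}{du^2}=2\Pi_2\left\langle(u_0+\cos\psi)^2D^{-3/2}\right\rangle\ne0 .$$

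*Model B.* Identity (9) holds on a maximal interval $\mathcal I$ where $\Pi>0$. Differentiating it gives $\partial_uS+\Pi'T=s$. The scaling $S(r^2u,r^4e)=r^3S(u,e)$ gives $3S=2u\,\partial_uS+4eT$. Eliminating $\partial_uS$, we get

$$(4\Pi-2u\Pi')\,T=3Y_0+su .$$

The right side is not identically zero, since $S>0$. So $T$ is a rational function of $u$ on $\mathcal I$.

If $\Pi_2>0$, then $\mathcal I$ is unbounded, and (6) shows that $T$ is of exact order $|u|^{-1/2}$ at infinity. No rational function behaves so.

If $\Pi_2<0$, the endpoints of $\mathcal I$ are simple zeros of $\Pi$. They cannot both be positive, because the affine function $S$ would vanish at both. At an endpoint $u_0\le0$, (6) shows that $T$ tends to infinity, but more slowly than $1/|u-u_0|$. This is again impossible.

*Proof of 2.* Such a set would contain an arc of a curve $T=T_0$. Since $\partial_eT<0$, this curve is an analytic graph $e=e(u)$. By analytic continuation,

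$$(a/b^2)\,u+\partial_u\mathcal E=\text{const} \tag{10}$$

along the whole graph.

In model A, continued by (5), $T=\langle D^{-1/2}\rangle$ decreases from $\infty$ to $0$ for each $u$. So the graph is defined for all real $u$. On it,

$$\partial_u\mathcal E=\frac1{T_0}-u-\bar x(u),\qquad \bar x=\frac{\langle D^{-1/2}\cos\psi\rangle}{T_0}.$$

The function $\bar x$ is bounded, odd, and negative for $u>0$. It is therefore not affine, which contradicts (10).

In model B the graph extends to $u\to-\infty$. By (6), $e<u^2$ for large $|u|$, so $\varrho=O(|u|)$. The derivative $\partial_u\mathcal E$ is the time average of $Q^2/2$. The substitution leading to (6) bounds it by $\varrho^{1/2}/T_0=O(|u|^{1/2})$. This contradicts (10), since $a\neq0$. ∎

Fix a compact set $\mathcal C$ of outer values of $(X,Y)$, and $\zeta'>0$. There are an integer $\ell\ge1$ and $c>0$ such that every $\mathcal N$ close enough to $\mathcal N_0$ on a fixed complex neighborhood of $\mathcal C$ has these two properties.

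**(P1)** On every path in $\mathcal C$ of diameter at least $\zeta'$, the oscillation of $\nabla\mathcal N$ is at least $c$.

**(P2)** On every segment of length $r\le c$ starting in $\mathcal C$, with unit direction $v$, the oscillation of $\partial_v\mathcal N$ is at least $cr^\ell$.

Indeed, (P1) follows from part 2, because a Hausdorff limit of such paths is compact and connected with diameter at least $\zeta'$. Part 1 and compactness give an $\ell$ with $\max_{2\le i\le\ell+1}|\partial_v^i\mathcal N|\ge c$ for all points and directions. Taylor's formula and the equivalence of norms on polynomials of degree $\ell$ then give (P2).

### 4.2. Averaging

Let $\bar K(X,Q,P)$ be holomorphic and close to $K$. On a compact set of outer points, define $2\pi Y$ as the area inside the level curve of $\bar K(X,\cdot)$. Then $Y$ is holomorphic on a fixed complex neighborhood of the set. This follows from the contour integral for the area and, near $Y=0$, from the Morse lemma with parameters. Moreover $\bar K=\mathcal N(X,Y)$, and $Y$ and $\mathcal N$ depend continuously on $\bar K$.

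The flow of $\beta Y$ goes once around the level curve in time $2\pi$, while rotating $\xi$ at the rate $\beta\,\partial_XY$. Write $Y=\bar S(X,\bar K)$. The identity $\partial_X\bar S=-\partial_e\bar S\cdot(\text{time average of }\partial_X\bar K)$ shows that this rate has zero mean. The flow is therefore $2\pi$-periodic.

Introduce a momentum $E$ conjugate to $t$. Each of the collections $A=(X,E)$ and $A=(X,\beta Y,E)$ generates an action $y\mapsto\phi*y$ of a torus of dimension $\nu=2$ or $3$. The generating vector fields are bounded uniformly in $\varepsilon$, including at $X=0$ and $Y=0$. An invariant holomorphic function is a holomorphic function of the actions. At $X=0$ or $Y=0$ one sees this by restricting to a line through the center in Morse coordinates, on which the function is even.

Let $\mathcal V$ be a compact real invariant set in the variables $(\xi,Q,P,t)$. For a small fixed $s>0$, a small $\rho>0$ and $0<r\le1$, put

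$$\mathcal D_r=\{\phi*y:\ \operatorname{dist}(y,\mathcal V)<r\rho,\ |\operatorname{Im}\phi|<rs\}.$$

The maps $y\mapsto\phi*y$ are uniformly bi-Lipschitz. Hence $\mathcal D_{r'}$ lies at distance at least $c(r-r')\rho$ from the boundary of $\mathcal D_r$. On $\mathcal D_1$ the actions are within $C\rho$ of their values on $\mathcal V$.

Write $f_k$, $k\in\mathbb Z^\nu$, for the Fourier components of $f$ under the action, and $f_\Lambda$ for their sum over a subgroup $\Lambda$. The next lemma is a version of those of Neishtadt (1984) and Pöschel (1993).

**Lemma 2.** *Let $H_0$ be $E$ plus a function of the other actions, and let $\Omega=\nabla_AH_0$. Suppose that $|k\cdot\Omega|\ge\Delta$ on $\mathcal D_1$ for all $k\notin\Lambda$ with $|k|\le m$. Let $f$ be real-analytic and independent of $E$, with supremum $\|f\|$ on $\mathcal D_1$. Suppose that*

$$\Gamma=\frac{m^{\nu+2}\|f\|}{\beta\Delta\rho^2}$$

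*is small enough. Then a real-analytic symplectic change of variables, which preserves $t$ and moves points by at most $C\Gamma\rho$, transforms $H_0+f$ into $H_0+g+f_*$ on $\mathcal D_{1/4}$, where*

$$g=g_\Lambda,\qquad|g-f_\Lambda|\le C\Gamma\|f\|,\qquad|f_*|\le C\|f\|e^{-cm}.$$

*Its inverse is defined on $\mathcal V$.*

*Proof.* Let $\Xi=\{k\notin\Lambda:|k|\le m\}$, $r_i=1-i/(2m)$ and $f^0=f$. Given $f^i$ on $\mathcal D_{r_i}$, put

$$v_i=\sum_{k\in\Xi}f^i_k,\qquad N_i=\sup\sum_{k\in\Xi}|f^i_k| .$$

Solve $\{H_0,\chi_i\}=-v_i$ term by term, so that $|\chi_i|\le N_i/\Delta$. The time-one map of the flow $\Psi_i^r$ of $\chi_i$ produces

$$f^{i+1}=f^i-v_i+w_i,\qquad w_i=\int_0^1\{f^i-(1-r)v_i,\chi_i\}\circ\Psi_i^r\,dr .$$

Cauchy's estimates give, on $\mathcal D_{r_{i+1}}$,

$$|w_i|\le \frac{Cm^2}{\beta\Delta\rho^2}\,N_i\left(\sup|f^i|+N_i\right).$$

The function $f^i-v_i$ has no components in $\Xi$. Parseval's identity and the Cauchy–Schwarz inequality therefore give $N_0\le Cm^{\nu/2}\|f\|$ and $N_{i+1}\le Cm^{\nu/2}\sup|w_i|$. For small $\Gamma$, induction yields

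$$N_{i+1}\le\tfrac12N_i,\qquad|f^i|\le Cm^{\nu/2}\|f\|,\qquad|w_i|\le C2^{-i}\Gamma\|f\| .$$

The flow of $\chi_i$ moves points by at most $C2^{-i}\Gamma\rho/m$. So the maps and their inverses are defined on the domains used.

Put $g=f^m_\Lambda=f_\Lambda+\sum_i(w_i)_\Lambda$ and $f_*=f^m-g$. The components of $f_*$ in $\Xi$ contribute at most $2^{-m}N_0$. Shifting the contour in $\phi$ gives $|f_k^m|\le Cm^{\nu/2}\|f\|e^{-s|k|/4}$ on $\mathcal D_{1/4}$, which bounds the components with $|k|>m$. ∎

### 4.3. The barrier

The argument below is Nekhoroshev's trapping argument for two actions. We give it in full, because the constants must be controlled as the twist tends to zero, and because $\mathcal C$ meets both axes.

**Proposition 1.** *Let $H=\omega X+\varepsilon\beta\mathcal N(X,Y)+f$, where $\omega$ is any real number and $\mathcal N$ satisfies (P1) and (P2). Suppose that $|f|\le\mu=\exp(-c_0\varepsilon^{-\alpha})$ on a fixed complex neighborhood of the points with actions in $\mathcal C$, where $c_0,\alpha>0$. For small $\varepsilon$, any piece of orbit whose actions stay in $\mathcal C$ and trace a path of diameter at least $\zeta'$ lasts longer than $\exp\exp(c\varepsilon^{-\alpha})$.*

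*Proof.* Put $m=\lfloor\mu^{-1/(80\ell)}\rfloor$. This exceeds every fixed power of $1/\varepsilon$ when $\varepsilon$ is small. Denote the path by $z(t)=(X,Y)$. The frequency vector

$$\Omega=(\omega+\varepsilon\beta\,\partial_X\mathcal N,\ \varepsilon\,\partial_Y\mathcal N,\ 1)$$

has Lipschitz constant less than 1. Suppose that the piece lasts less than $e^{cm}$, with $c$ as in Lemma 2. We derive a contradiction.

*A local statement.* Let $m^{-9\ell}\le\Delta\le m^{-6}$ and $\rho=\Delta/m^2$. Suppose that at a time $t'$, all integer vectors $k$ with $|k|\le m$ and $|k\cdot\Omega|<\Delta$ lie in a subgroup $\Lambda$ of rank at most one. Let $\mathcal V$ consist of the real points with $|z-z(t')|\le\rho$.

The other divisors of order at most $m$ exceed $\Delta/2$ on $\mathcal D_1$. Lemma 2 applies with

$$\Gamma\le\mu\, m^{27\ell+11}\le\mu^{1/2}.$$

If $\Lambda=\mathbb Zk$, the term $g$ moves $(X,Y)$ only in the direction $v=(k_1,k_2/\beta)$. The term $f_*$ moves it at speed at most $\mu^{1/2}e^{-cm}$. So, in either direction of time, until the path leaves the disk $|z-z(t')|\le\rho$:

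- it stays within $C\mu^{1/2}$ of the line $z(t')+\mathbb Rv$, if $\Lambda=\mathbb Zk$;
- it stays within $C\mu^{1/2}$ of $z(t')$, if $\Lambda=\{0\}$.

Since its diameter is at least $\zeta'$, the path leaves the disk in at least one direction of time. Also $C\mu^{1/2}\le Cm^{-40\ell}\ll\rho$. Hence $\Lambda=\{0\}$ cannot occur.

*Leaving the double resonances.* Put $\Delta_1=m^{-6}$. Suppose that two independent vectors $k,k'$ of norm at most $m$ have divisors less than $\Delta_1$. The integer vector $l=k\times k'$ then satisfies

$$0<|l|\le m^2,\qquad|\Omega\times l|=|k(\Omega\cdot k')-k'(\Omega\cdot k)|\le2m^{-5}.$$

It follows that $l_3\ne0$, and that $(\Omega_1,\Omega_2)$ is within $2m^{-5}$ of $(l_1,l_2)/l_3$. Distinct rational points of this kind are at least $m^{-4}$ apart, so the corresponding disks are disjoint.

By (P1), the image of the path under $\Omega$ is a connected set of diameter at least $c\varepsilon\beta>1/m$. It cannot lie in the union of the disks. So at some time $t_1$ the local statement applies with $\Delta=\Delta_1$ and $\rho_1=m^{-8}$. The corresponding subgroup is $\mathbb Zk$ with $|k|\le m$ and $|k\cdot\Omega|<1$. In particular $(k_1,k_2)\neq0$, so $|v|\ge1$.

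*Leaving the single resonance.* The path passes within $C\mu^{1/2}$ of every point of a segment of length $\rho_1/2$ that starts at $z(t_1)$ and is parallel to $v$. On this segment

$$k\cdot\Omega=k_1\omega+k_3+\varepsilon\beta\,v\cdot\nabla\mathcal N .$$

By (P2), $|k\cdot\Omega|\ge c\varepsilon\beta\rho_1^\ell\ge2m^{-9\ell}$ at some point of the segment. Hence $|k\cdot\Omega|\ge m^{-9\ell}$ at some time $t_2$ with $|z(t_2)-z(t_1)|\le\rho_1$. The same bound holds for the nonzero multiples of $k$. All other divisors of order at most $m$ are at least $\Delta_1-m\rho_1\ge\Delta_1/2$.

At $t_2$ the local statement therefore applies with $\Delta=m^{-9\ell}$ and $\Lambda=\{0\}$, which we have excluded. So the piece lasts at least $e^{cm}$, and this is the required bound. ∎

### 4.4. Stickiness

*Proof of Theorem 1.* Take for $\mathcal V$ the product of a large real ball, containing $\{G\le L+\zeta+1\}$, with the circle of $t$. Fix $\rho$, and choose $M$ so that $R$ is defined on $\mathcal D_1$. Apply Lemma 2 with

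$$A=(X,E),\quad H_0=\omega X+E,\quad f=\varepsilon\beta(K+R),\quad\Lambda=\{0\},\quad m=\lfloor\varepsilon^{-\alpha}\rfloor .$$

Here $\Delta=\gamma m^{-\tau}$, so $\Gamma\le C\varepsilon m^{\tau+4}\le C\varepsilon^\alpha$. We obtain

$$H=\omega X+\varepsilon\beta\bar K(X,Q,P)+f_*,\qquad|\bar K-K|\le C(\sigma+\varepsilon^\alpha),\qquad|f_*|\le\exp(-c_0\varepsilon^{-\alpha}). \tag{11}$$

Suppose that $|G(t)-G(t_0)|$ first reaches $\zeta$ at a time $t_1$. Between $t_0$ and $t_1$ there is an interval on which $\zeta/2\le G\le L+\zeta$ and $G$ changes by $\zeta/2$.

Since $b>0$, the set $\{\zeta/2\le G\le L+\zeta\}$ is a compact set of outer points. On it, $G$ is a continuous function of the actions of $K$. These actions therefore change by at least $2\zeta'$, where $\zeta'>0$ depends only on $K$, $L$ and $\zeta$.

The transformation leading to (11), and the passage from the actions of $K$ to those of $\bar K$, alter the actions by an amount that tends to zero with $\sigma$. For small $\sigma$, the new actions stay in a fixed compact set $\mathcal C$ of outer values and trace a path of diameter at least $\zeta'$. The function $\mathcal N$ is close to $\mathcal N_0$, so (P1) and (P2) hold. Proposition 1 gives $|t_1-t_0|>\exp\exp(c\varepsilon^{-\alpha})$. ∎

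The normal form (11) has two further consequences, for either sign of $b$. First, the implicit function theorem continues the non-degenerate saddles at $X=0$ to $U$ periodic orbits of $H$. Second, $X$ and $\bar K$ change by $O(\varepsilon^\alpha)$ over times $\exp(c\varepsilon^{-\alpha})$, which is the classical singly exponential estimate.

### 4.5. The sign of $b$ in galactic potentials

Consider a weak bar on a spherical background. Near a circular orbit, the energy of the background is

$$E_c(\mathcal L)+\kappa(\mathcal L)I+\tfrac12B(\mathcal L)I^2+\dots,\qquad\mathcal L=L_z+J .$$

Here $\kappa$ is the epicyclic frequency and $\Omega_c=E_c'$ the circular frequency. The vertical 2:1 resonance occurs at pattern speed $\Omega_c/2$, where $\hat\omega=2\kappa/\Omega_c$. Solving the Jacobi integral for $-L_z$ gives the Hamiltonian with the azimuth as time. Its part quadratic in the actions is

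$$\frac2{\Omega_c}\left[\tfrac12\Omega_c'(\hat\omega I+J)^2-\kappa'I(\hat\omega I+J)+\tfrac12BI^2\right].$$

Therefore

$$b=\frac{\kappa}{\Omega_c}\left(2-\frac{d\log\kappa}{d\log\Omega_c}\right),\qquad a=\hat\omega^2-\frac{2\hat\omega\kappa'-B}{\Omega_c'} .$$

For the Plummer sphere in natural units, $\kappa^2=\Omega_c^2(1+3\Omega_c^{4/3})$ with $\Omega_c\le1$. The logarithmic derivative is at most $3/2$, so $b>0$ at every radius. The coefficient $a$ is analytic in the radius and tends to the Keplerian value 1 at infinity. It vanishes at isolated radii at most.

The potential of KPC is a Plummer sphere when their parameters satisfy $a_1=0$, $M_2=0$ and $q_a=q_b=1$. The conditions $b>0$ and $a\ne0$ persist for small $M_2$ and for $q_b$ near 1. Theorem 1 therefore applies to these models in the weak bar limit $q_a\to1$, whenever a gap opens and $\hat\omega$ is within $O(\eta)$ of a Diophantine number with fixed $\gamma,\tau$.

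The other sign also occurs. For the potential $\frac12\log(r^2+w^2z^2)$, with the resonance at $r=1$, the fourth-order Birkhoff normal form gives

$$\tfrac w2A_{22}=4w-4-\frac{w^2(5w^2-3)}{4w^2-2},\qquad \tfrac w2A_{12}=\sqrt2\left[4-\frac4w-\frac{w(3w^2-1)}{4w^2-2}\right].$$

Thus $b>0$ at $w=1$, whereas $b<0$ at $w=3/2$.

## 5. Double Instability

Suppose that a pitchfork in one degree of freedom meets a narrow gap in the other. All four multipliers are then near 1, and no Diophantine frequency is available. The separation between the two slow time scales takes its place.

**Theorem 2.** *Consider model B with $\omega=d=\delta=0$, $a>0$ and $b>0$. For all $L,\zeta,C_0>0$ there are $M,\sigma,c>0$ such that, if $\varepsilon\le\sigma$ and $\|R\|_M\le C_0\varepsilon^2$, every orbit with $G(t_0)\le L$ satisfies (8) with $\alpha=1/6$.*

Here $G=W+bX$, and $\mathcal K$ is the origin alone. For example, let

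$$R=\tfrac12\varepsilon^2(\xi_1^2-\xi_2^2-Q^2)+R_1,$$

where $\|R_1\|_M=O(\varepsilon^2)$ and $R_1$ vanishes to third order at the origin. The origin is then a $DU$ periodic orbit with multipliers $e^{\pm2\pi\varepsilon^2}$ and $e^{\pm2\pi\varepsilon^4}$. All orbits near it, including its two-dimensional unstable manifold, are confined for a doubly exponential time. Both the double instability and the hypotheses survive small perturbations of $R$.

In terms of (3), the bound on $R$ holds under three conditions. The normal form is even in $q$, in $p$ and in the radial pair. The unfolding terms of degree two have coefficients $O(\varepsilon^4)$. The quartic terms that depend on the radial phase have coefficients $O(\varepsilon^2)$.

*Proof.* Let $\mathcal V$ be the product of $\{\zeta/4\le G\le L+2\zeta\}$ with the circle of $t$. Use the actions $A=(X,\varepsilon Y,E)$ of $K$, and put $H_0=\varepsilon^2\mathcal N_0+E$.

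On $\mathcal V$ both derivatives of $\mathcal N_0$ are positive. Indeed, $\partial_Y\mathcal N_0=1/T$, while $\partial_X\mathcal N_0$ is $aX$ plus $b$ times the time average of $Q^2/2$. For a small fixed $\rho$ it follows that, on $\mathcal D_1$,

$$c\varepsilon^2\le|\Omega_1|\le C\varepsilon^2,\qquad c\varepsilon\le|\Omega_2|\le C\varepsilon,\qquad\Omega_3=1 .$$

Let $m=\lfloor\varepsilon^{-1/6}\rfloor$ and $0<|k|\le m$. Then $|k\cdot\Omega|$ is at least

- $1/2$, if $k_3\neq0$;
- $c\varepsilon-Cm\varepsilon^2$, if $k_3=0$ and $k_2\neq0$;
- $c\varepsilon^2$, if $k_2=k_3=0$.

So Lemma 2 applies with $\Lambda=\{0\}$, $\Delta=c\varepsilon^2$ and $\|f\|=\|\varepsilon^2R\|\le C_0\varepsilon^4$. Its smallness parameter is $\Gamma\le C\varepsilon m^5\le C\varepsilon^{1/6}$. We obtain

$$H=\varepsilon^2\mathcal N(X,Y)+f_*,\qquad\mathcal N=\mathcal N_0+O(\varepsilon^2),\qquad|f_*|\le\exp(-c_0\varepsilon^{-1/6}).$$

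The part of the proof of Theorem 1 that follows (11) uses the normal form only near $\{\zeta/2\le G\le L+\zeta\}$. It applies without change. ∎

## 6. Diffusion in phase space

We now show that the sign of $b$ cannot be dropped from Theorem 1. The construction uses the mechanism of Arnold (1964), in the form of a separatrix map (see Treschev 2002).

**Theorem 3.** *Consider model A with $\omega$ irrational and $\delta<-1$. Let $L>0$ satisfy $\delta+bL<-1$. There is $C$ such that, for every $M$ and all sufficiently small $\varepsilon$, there is a perturbation $R$ with the following properties.*

1. *It is a polynomial in $(\xi,Q,P)$, even in $(Q,P)$, and a trigonometric polynomial in $t$, with $\|R\|_M\le e^{-1/\varepsilon}$.*
2. *The saddles at $X=0$ remain $U$ periodic orbits of $H$.*
3. *Some orbit starts within $e^{-1/\varepsilon}$ of one of them and reaches $X\ge L$ within a time $e^{C/\varepsilon}$.*

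For $b<0$ the number $L$ is arbitrary, so no fixed bounded region confines the orbits for a doubly exponential time. For $b>0$ the theorem shows that orbits can drift along $\mathcal K$ in singly exponential time. So in Theorem 1 the set $\mathcal K$ cannot be replaced by its slice at $X=0$.

*Proof.* Let $\theta$ be the angle conjugate to $X$, so that $X\cos2\theta=\frac12(\xi_1^2-\xi_2^2)$. Take

$$\varepsilon R=\mu P^n\left(\cos t+\mu^{1/10}X\cos2\theta\right),\qquad\mu=e^{-C_1/\varepsilon},$$

with $n$ a large even integer. Properties 1 and 2 hold for $C_1>1$, because $P=0$ at the saddles.

Let $h$ denote the quantity (4). The unperturbed Hamiltonian is $N(X)+\varepsilon h$, with $N'=\omega+O(\varepsilon)$. We work with $0\le X\le L'$, where $L'>L$ and $\delta+bL'<-1$. The equations in $(X,\theta)$ are analytic up to $X=0$. We identify $(Q,P)$ with $(-Q,-P)$.

*Step 1: the separatrix.* The upper outer arc is

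$$Q=\sqrt{-2u}\,\sin\vartheta,\qquad P=\sqrt2+\sqrt{-2u}\,\cos\vartheta,\qquad|\vartheta|<\vartheta_*,$$

where $\cos\vartheta_*=-1/\sqrt{-u}$. On it, (4) gives $\dot\vartheta=\varepsilon\sqrt2P$ and $\dot\theta=N'+b\dot\vartheta$.

Let $t_0$ and $\theta_0$ be the values at the apex $\vartheta=0$. Put $\lambda=2\sqrt{-u-1}$, $x=\varepsilon\lambda(t-t_0)$ and $c_\pm=\cosh\frac12(x\pm i\vartheta_*)$. Then

$$e^{i\vartheta}=\frac{c_+}{c_-},\qquad\sqrt2P=\frac{\lambda\sin\vartheta_*}{2c_+c_-}.$$

Consider the Melnikov integrals

$$M_1(X)=\int P^ne^{i(t-t_0)}dt,\qquad M_2(X)=\int P^ne^{2i(\theta-\theta_0)}dt .$$

Up to a positive factor of order $1/\varepsilon$, each is the Fourier transform of $c_+^{-n_+}c_-^{-n_-}$ at a frequency $O(1/\varepsilon)$. The exponents are $n_\pm=n$ for $M_1$, and $n_\pm=n\mp2b$ for $M_2$. For $r>0$, with $\Gamma$ now Euler's function,

$$\int c_\pm^{-r}e^{iyx}dx=2^re^{\pm\vartheta_*y}\,\frac{|\Gamma(r/2+iy)|^2}{\Gamma(r)}\ge ce^{-2\pi|y|}.$$

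The transform of a product is a convolution. For $n>2|b|$ we conclude that $M_1$ and $M_2$ are real and at least $e^{-C_n/\varepsilon}$, where $C_n$ depends on $n$.

*Step 2: one excursion.* Use coordinates $y=(X,\theta_0,h,t_0)$ on the section $Q=0$ near the apex, with $|h|\le2\mu^{1/2}$. Label nearby points by $(y,s)$, where $s$ is the unperturbed time of flight from $y$. Restrict to

$$|s|\le t_c=\sigma_0\,\varepsilon^{-1}\log(1/\mu).$$

The unperturbed vector field in $(X,\theta,Q,P)$ has derivatives $O(\varepsilon)$. By Gronwall's inequality, the derivatives of this chart and of its inverse, up to order three, are bounded by $\mu^{-C\sigma_0}$ times powers of $1/\varepsilon$. Here $C$ does not depend on $n$.

We fix the constants in the following order.

- Choose $\sigma_0$ so small that all the Gronwall factors below that come from this chart are less than $\mu^{-1/200}$.
- For $|s|\ge t_c$, both on the separatrix and during the passage near a saddle, $|P|\le C\mu^{c\sigma_0}$. Choose $n$ so large that all contributions from these parts are $O(\mu^{10})$.
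- Choose $C_1$ so large that $M_1,M_2\ge\mu^{1/100}$.

Constants and powers of $1/\varepsilon$ are absorbed in small powers of $\mu$ as $\varepsilon\to0$.

In the chart, the perturbed field is $\partial_s+O(\mu^{0.995})$ in $C^2$, up to such factors. The passage from $s=-t_c$ to $s=t_c$ therefore defines, for $|h|\le\mu^{1/2}$, a map $y\mapsto y'$ with $y'-y=O(\mu^{0.99})$ in $C^1$. It agrees with first-order perturbation theory up to $O(\mu^{1.98})$ in $C^1$. Integrating $\dot H=\partial_tH$ and $\dot X=-\partial_\theta H$ gives

$$h'=h-\mu\varepsilon^{-1}M_1(X)\sin t_0+\mathcal R, \tag{12}$$

$$\log X'=\log X+2\mu^{1.1}\left(M_2(X)\sin2\theta_0+O(\mu^{0.49})\right). \tag{13}$$

The remainder $\mathcal R$ and its derivatives in $X,\theta_0,t_0$ are $O(\mu^{1.09})$, and $\partial_h\mathcal R=O(\mu^{0.99})$.

*Step 3: the passage near the saddle.* For $\mu^2\le h'\le\mu^{1/2}$, the unperturbed orbit passes outside the saddle and reaches the next apex. By (4) and (7), the time taken and the change of angle are

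$$t_f=\frac\pi\varepsilon\,\partial_hS=\frac{1+o(1)}{\varepsilon\lambda}\log\frac1{h'},\qquad N't_f+b\chi,\quad\text{with }\chi=-\pi\,\partial_uS\big|_h .$$

Expansion (7) also gives

$$\partial_ht_f=-\frac{1+o(1)}{\varepsilon\lambda h'},\qquad\partial_Xt_f=O(t_f),\qquad\nabla\chi=O(\log(1/\mu)).$$

The Gronwall factors during this passage are at most $\mu^{-C}$, with $C$ independent of $n$. The perturbation and its first three derivatives are $O(\mu^{c(n-3)\sigma_0})$ there. By the choice of $n$, the true map $y'\mapsto y''$ to the entrance of the next chart satisfies

$$y''=\left(X',\ \theta_0'+N't_f+b\chi,\ h',\ t_0'+t_f\right)+O(\mu^{10})\quad\text{in }C^1. \tag{14}$$

During the passage $\log X$ changes by $O(\mu^{10})$.

*Step 4: iteration.* Put $w_0=1/(10(|\omega|+1))$. Call a curve *admissible* if it is a graph over an interval $|t_0-2\pi i|\le w_0$, with $i\in\mathbb Z$, on which $X>0$ and

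$$|h|,\ \left|\frac{dh}{dt_0}\right|\le\mu^{1.4},\qquad\left|\frac{dX}{dt_0}\right|\le\mu^{1/4},\qquad\left|\frac{d\theta_0}{dt_0}\right|\le|\omega|+1,\qquad\sin2\theta_0\ge\tfrac12 .$$

Take an admissible curve on which $X<L$. By (12), $dh'/dt_0\le-\mu^{1.02}$, and $h'$ runs from above $\mu^{1.02}$ to below $-\mu^{1.02}$. So there is an arc parametrized by $h'\in[\mu^{1.5}/2,\mu^{1.5}]$. Along it, the derivatives of $X',\theta_0',t_0'$ with respect to $h'$ are $O(\mu^{-1.02})$.

By (14), $dt_0''/dh'=-(1+o(1))/(\varepsilon\lambda h')$ on this arc. Its image is therefore a graph over a $t_0''$-interval of length at least $c/\varepsilon$, and on this graph

$$\frac{dh''}{dt_0''}=O(\mu^{1.5}),\qquad\frac{dX''}{dt_0''}=O(\mu^{0.48}),\qquad\frac{d\theta_0''}{dt_0''}=\omega+o(1).$$

Since $\omega$ is irrational, a fixed number of consecutive multiples of $2\pi\omega$ are $1/20$-dense modulo $\pi$. For small $\varepsilon$ the graph thus has a point, far from its ends, where $t_0''\in2\pi\mathbb Z$ and $\theta_0''$ is within $1/10$ of $\pi/4$ modulo $\pi$. The part of the graph within $w_0$ of this value of $t_0''$ is admissible. By (13), $\log X$ has increased by at least $\mu^{1.2}$ along each of the corresponding orbits.

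Start with the admissible curve $X=\mu$, $\theta_0=\pi/4$, $h=0$. At $s=-t_c$ its points are within $C\mu^{1/2}+C\mu^{c\sigma_0}$ of the p.o., which is less than $e^{-1/\varepsilon}$ for large $C_1$. After at most $\mu^{-1.2}\log(L/\mu)+1$ steps, some orbit has $X\ge L$. Each step lasts $O(\varepsilon^{-1}\log(1/\mu))$, so the total time is less than $\mu^{-2}=e^{2C_1/\varepsilon}$. ∎

## 7. Conclusions

We have obtained estimates of the stickiness time that hold for all orbits near certain simple and double unstable periodic orbits.

- Near a supercritical transition $S\to U$, or a narrow sequence $S\to U\to S$, the hyperbolic tori terminate close to the p.o. when $b>0$. If also $a\ne0$ and the radial frequency is Diophantine, every nearby orbit stays close to the region enclosed by the separatrices for a time $\exp\exp(c\varepsilon^{-\alpha})$. No convexity or further steepness assumption is needed.
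- When $b<0$, orbits can leave x1v2 in a time $\exp(C/\varepsilon)$. Two systems with the same multipliers and the same $\Theta$-shaped separatrix can therefore have singly and doubly exponential escape times.
- Double unstable orbits can also be doubly exponentially sticky, even when the ratio of their exponents tends to zero. The association between unequal eigenvalues and fast diffusion, seen in the examples of KPC, is thus not a general rule.
- The confining sign holds for weak bars on a Plummer sphere, and for nearby members of the family of potentials used by KPC. The opposite sign occurs in flattened logarithmic potentials.

The results are asymptotic. They do not give numerical escape times for the strongly triaxial model integrated by KPC, and Theorem 2 does not cover its z-axis orbit with nearly equal eigenvalues. Theorem 3 constructs particular perturbations and makes no claim about generic ones. We do not claim that the exponents $\alpha$ are optimal.
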